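# Exact solution of the double-scaled U(N)²×O(D) multi-matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Carrozza, Toriumi and Valette characterized the grade-zero Feynman graphs of this model by a recursion on the genus. We replace the recursion by a bijection with bipartite planar maps whose edge multiplicities are all even, and we sum these graphs exactly over all genera. We then prove that the all-genus generating functions of all grades lie in one explicit algebraic function field. We also determine their coefficient asymptotics at every finite value of $N^2/D$.

## 1. Introduction and results

Let $X_1,\dots,X_D$ be $N\times N$ matrices with independent standard complex Gaussian entries. Put
$$M=N/\sqrt D,\qquad y=M^2,\qquad q=1/y,\qquad z=\lambda/M,\qquad x=\lambda^2 .$$
After rescaling, the model of [Fe, BCTV] is the formal series
$$Z=\mathbb E\exp\Big(\frac z{2D}\sum_{\mu,\nu}\operatorname{Tr}X_\mu^\dagger X_\nu X_\mu^\dagger X_\nu\Big).$$

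Its *Feynman graphs* are connected directed 4-regular maps on oriented surfaces, with ingoing and outgoing half-edges alternating at each vertex. Such a graph has $v$ vertices, $f_L$ left faces, $f_R$ right faces and $\varphi$ *loops*. Loops are the O(D) strands, which go straight through each vertex. The genus $g$ and the grade $\ell$ are defined by
$$2-2g=f_L+f_R-v,\qquad \ell=4+2v-f_L-f_R-2\varphi .$$
Then $\log Z=\sum_{\ell\ge0}D^{2-\ell/2}F_\ell$, where $F_\ell$ depends only on $\lambda$ and $M$. A *rooted* graph has a marked edge. We study
$$G_\ell=\sum_{\text{rooted graphs of grade }\ell}\lambda^vq^g=\delta_{\ell,0}+2q\,z\partial_zF_\ell .$$
A graph is *2PI* if it has no two-edge cut.

### Previous results

- The main theorem of [BCTV] generates the graphs with $\ell=0$ recursively in $g$. That paper also resums the most singular contributions in triple-scaling limits where $M\to\infty$. It finds branched-polymer behaviour for all graphs and planar-map behaviour for 2PI graphs.
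- Avohou, Toriumi and Vancraeynest [ATV] extend the recursion to $\ell=1,2$. They also treat certain genus-zero graphs of higher grade.
- Fusy and Tanasa [FT], following Gurau and Schaeffer [GS], prove that there are finitely many schemes at fixed $g+\ell/2$ and derive asymptotics in that regime.
- Bonzom, Nador and Tanasa [BNT] extend the scheme analysis at fixed $(g,\ell)$ to all quartic interactions.

To my knowledge, the full sum over genera at finite $M$ was not known for any grade.

### New results

Call a pair of vertices of a map *odd* if an odd number of edges joins them. Call a map *even* if it has no odd pair.

**Theorem 1 (classification).** Rooted Feynman graphs of grade 0 are in bijection with rooted even bipartite planar maps. The 2PI graphs correspond to the nonseparable maps.

Rooted Feynman graphs of grade 1 are in bijection with two copies of the set of rooted bipartite planar maps with exactly one odd pair.

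In both cases the map has $v$ edges and $(v+\ell)/2+1-g$ vertices.

**Theorem 2 (solution).** Let $p=x+O(x^2)$ and $h$ be the series defined by
$$x=\frac{p(1+p)^2(1+p-qp^2)}{(1+2p)^4(1+qp)(1-qp^2)},\qquad h=\frac{p(1-qp^2)}{1+p}.\tag{1}$$

(a) We have
$$G_0=1+h,\qquad G_1=\frac{\lambda\partial_\lambda h}{\sqrt{h(1+qh)}}.$$

(b) For every $\ell\ge0$, the series $G_\ell$ belongs to the field
$$\mathbb F=\mathbb Q\left(M,\ \lambda,\ p,\ \sqrt{\frac{1-3qp^2-2qp^3}{(1+2p)(1+2p+qp^2)}}\right).$$
In particular, every $G_\ell$ is algebraic of degree at most 14 over $\mathbb Q(M,\lambda)$.

For example, $G_0=1+x+(4+q)x^2+(22+12q+q^2)x^3+\cdots$.

**Theorem 3 (asymptotics).** Fix any $M>0$, and regard $x,h$ in (1) as functions of $p$.

(a) Let $p_c$ be the smallest positive root of $2(1-qp^2)(1+p-qp^2)=(1+p)(1+2p)$. Evaluating at $p_c$, set
$$\lambda_c=\sqrt x,\qquad \beta=\frac1{\sqrt{h(1+qh)}},\qquad C=2h'\sqrt{\frac{x}{\pi|x''|}}.$$
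For every fixed $\ell\ge 0$, as $v\to\infty$ with $v\equiv\ell\pmod 2$,
$$[\lambda^v]G_\ell\sim C\,\frac{(\beta v)^\ell}{\ell!}\,v^{-3/2}\lambda_c^{-v}.$$

(b) Let $p_0>0$ solve $p_0^2(3+2p_0)=M^2$. For even $v\to\infty$, the rooted 2PI graphs of grade 0 with $v$ vertices, weighted by $q^g$, have total weight asymptotic to $\hat C\,v^{-5/2}\hat\lambda_c^{-v}$. Here $\hat C>0$ and
$$\hat\lambda_c^2=\frac{p_0^2(2+p_0)(3+4p_0)^4}{2(1+2p_0)^4(3+2p_0)^3}.$$

Thus the tree exponent $3/2$ and the planar-map exponent $5/2$ hold for the complete grade-zero ensembles at every $M$.

As a check, when $M\to\infty$ these formulas give $\lambda_c^2=\frac{27}{256}(1-\frac5{12}q+\cdots)$ and $M^2(1-\hat\lambda_c)^3\to\frac{27}{32}$. These agree with the two triple-scaling constants $\kappa_c^2=12/5$ and $\kappa_c^2=32/27$ of [BCTV].

For $\ell\ge2$ we obtain the rank formula (2) below and the enumerative results above, but no bijection.

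## 2. Proof of Theorem 1

A Feynman graph is encoded by fixed-point-free involutions on its half-edges. The involution $\mathsf e$ pairs the two halves of an edge. The involutions $\mathsf l$, $\mathsf r$ and $\mathsf s=\mathsf{lr}=\mathsf{rl}$ follow the left, right and straight strands through a vertex. The half-edges carry an in/out labelling that is reversed by $\mathsf e,\mathsf l,\mathsf r$. We root at the outgoing half of the root edge.

Regard the half-edges as the flags of a map $\Gamma$, possibly non-orientable. Its vertices, edges and faces are the orbits of $\langle\mathsf e,\mathsf s\rangle$, $\langle\mathsf l,\mathsf s\rangle$ and $\langle\mathsf e,\mathsf l\rangle$. Exchanging $\mathsf l$ and $\mathsf r$ gives the Petrie dual $\Gamma^\times$, in which every edge receives a half-twist. The Euler genera of these two maps are
$$k=2-\varphi+v-f_L,\qquad k^\times=2-\varphi+v-f_R,$$
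so $\ell=k+k^\times$.

The cycle space of $\Gamma$ over $\mathbb Z/2$ carries two bilinear forms. One is the intersection form $I$, whose rank is $k$. The other is $B(a,b)=|a\cap b|\bmod 2$, which counts common edges. Twisting an edge adds one crossing between two curves that both use it. So the intersection form of $\Gamma^\times$ is $I+B$, and
$$\ell=\operatorname{rank}I+\operatorname{rank}(I+B).\tag{2}$$
Rank formulas of this kind are known in topological graph theory; see [YHLL]. The planar case is Shank's theorem on left-right paths [Sh].

Suppose $k=0$, and let $\Delta$ be the planar dual of $\Gamma$. The flags of a planar map have a 2-colouring reversed by $\mathsf e,\mathsf l,\mathsf s$. Multiplying by it turns in/out labellings into colourings preserved by $\mathsf e,\mathsf l$ and reversed by $\mathsf s$. These are exactly the proper 2-colourings of the vertices of $\Delta$, and the root fixes the colouring. Hence rooted Feynman graphs with $k=0$ are in bijection with rooted bipartite planar maps $\Delta$.

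In this case $I=0$, and the face boundaries of $\Gamma$ span its cycle space. Their Gram matrix for $B$ is the Laplacian matrix of $\Delta$ modulo 2. By (2), $\ell$ is the rank of this matrix.

The rank is 0 exactly when there is no odd pair. A symmetric binary matrix of rank 1 has the form $aa^{\mathsf T}$, so the odd pairs then form a clique on the support of $a$. This support has even size because the rows sum to zero. It has size at most two because $\Delta$ is bipartite. Conversely, a single odd pair gives rank 1.

If $\ell=0$ then $k=0$. If $\ell=1$ then exactly one of $k,k^\times$ vanishes, and exchanging $\mathsf l$ and $\mathsf r$ interchanges the two cases. The map $\Delta$ has $v$ edges and $f_L=f_R+\ell$ vertices, which gives the stated vertex count.

Finally, the Feynman graph is the medial graph of $\Delta$. Its two-edge cuts correspond to closed curves through one vertex and one face of $\Delta$ with edges on both sides. Such a curve exists exactly when $\Delta$ is separable. ∎

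## 3. Proof of Theorem 2(a)

### 3.1 Bipartite planar maps

We rederive a classical parametrization (see [Ar]) because we need its details later. Let $\omega(u)$ count rooted bipartite planar maps, with weight $t$ per edge, $y$ per vertex, and $u^m$ if the root face has degree $2m$. Write $\omega(1)=y(1+H(t))$. Deleting the root edge gives Tutte's equation
$$\omega(u)=y+tu\,\omega(u)^2+tu\,\frac{\omega(u)-\omega(1)}{u-1}.\tag{3}$$

Put $\mathcal K(u)=(u-1)(1-2tu\,\omega(u))-tu$ and $\xi=1-1/u$. By (3),
$$\mathcal K(u)^2/u^3=(1-\xi)(\xi-t)^2-4ty\,\xi\,(\xi-t(1+H)).$$
The series $\mathcal K$ has a root $u_0=1+t+O(t^2)$. So this cubic in $\xi$ has the double root $\gamma=1-1/u_0$.

Define $p$ by $\gamma=t(1+2p)$. The constant term shows that the cubic equals $(\xi-\gamma)^2((1+2p)^{-2}-\xi)$. Comparing the other two coefficients gives
$$ty=\frac{p(1+p)}{(1+2p)^2(1+qp)},\qquad H=\frac{p(1-qp^2)}{1+p}.\tag{4}$$

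Write $\eta=qp^2$, $K=1-\eta(3+2p)$ and $\chi=1-(1+2p)^{-2}=4t(y+p)$. Then
$$\mathcal K(u)=\Big(\frac u{u_0}-1\Big)\sqrt{1-\chi u},\qquad 1-\chi u_0=\frac K{(1+2p)(1+2p+\eta)},\tag{5}$$
$$\frac{d\log t}{dp}=\frac K{p(1+p)(1+2p)(1+qp)},\qquad \frac{dH}{dp}=\frac K{(1+p)^2}.\tag{6}$$

With $\alpha=p/(1+2p)$ we have $\alpha=ty/(1-\alpha-\gamma)$ and $\gamma=t/(1-2\alpha)$. Hence $p,\chi,u_0$ have nonnegative coefficients in $t$. The positive zero of $K$ is $p_0$. By (6) and Pringsheim's theorem, these series converge for $|t|<t_0:=t(p_0)$.

### 3.2 Imposing even multiplicities

We use a core decomposition in the style of Tutte [Tu]. A *slot* is a rooted bipartite planar map whose root edge has no parallel edge. Slitting the root edge turns a slot into a filling of a 2-gon. In the weight of a slot we omit the root edge and its two ends. There are two unique decompositions.

**(i)** A map whose root edge has multiplicity $j$ is a sequence of $j$ slots. To see this, cut along the $j$ parallel edges.

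**(ii)** A slot is a rooted simple bipartite map in which each non-root edge has been replaced by a *bundle*, meaning $j\ge1$ parallel edges separated by $j-1$ slots.

To prove (ii), note that each class of parallel edges cuts the sphere into 2-gons. Take the complement of the 2-gon containing the root edge. Any other parallel class lies within a single 2-gon, since it has an endpoint outside the given pair. So these complements are nested or have disjoint interiors. Collapsing the maximal ones gives the simple map.

In both decompositions, each non-root pair of a constituent slot keeps its multiplicity.

Let $S(w)$ count simple slots, with weight $w$ per edge and $y$ per vertex. Let $\sigma(t)$ count all slots, with weight $t$ per edge. Then
$$\sigma=S\Big(\frac t{1-t\sigma}\Big),\qquad H=\frac{yt\sigma}{1-t\sigma}.\tag{7}$$

By Theorem 1, a graph of grade $\ell\le1$ whose map has $V$ vertices has weight $\lambda^vq^g=M^{-\ell}z^vy^{V-1}$. Let $s$ count slots whose only odd pair is the root, with weight $z$ per edge. Restricting to even $j$ gives
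$$s=S\Big(\frac{z^2s}{1-z^2s^2}\Big),\qquad G_0-1=\frac{yz^2s^2}{1-z^2s^2}.$$
These are equations (7) at $t=z^2s$. The first equation in (7) determines $\sigma$ uniquely. Therefore
$$s=\sigma(t),\qquad t=z^2\sigma(t),\qquad G_0=1+H(t).\tag{8}$$

Put $h=H(t)$ and $\theta=zs$. Then $\theta^2=ts=qh/(1+qh)$, and so
$$x=(ty)^2\,\frac{1+qh}h .\tag{9}$$
Substituting (4) and $1+qh=(1+qp)(1+p-\eta)/(1+p)$ gives (1).

Now consider a map with $v$ edges whose unique odd pair has multiplicity $j$. A fraction $j/v$ of its rootings lie on that pair. By (i) and Theorem 1,
$$G_1=\frac2M\,z\partial_z\sum_{j\text{ odd}}\frac{y\theta^j}j=2M\,\lambda\partial_\lambda\operatorname{arsinh}\sqrt{qh}.$$
This is the stated formula. ∎

## 4. Singularities at grade zero

### 4.1 All graphs

On $[0,p_0]$ we have $\eta\le1/3$. By (6) and (9),
$$\frac{d\log x}{dp}=\frac{K\Lambda}{p(1+p)(1+qp)},\qquad \Lambda=\frac2{1+2p}-\frac{1+p}{(1-\eta)(1+p-\eta)}.$$
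Both $\eta$ and $\eta/(1+p)$ increase with $p$, so $\Lambda'<0$. Also
$$\Lambda(0)=1,\qquad \Lambda(p_0)=-\frac{4p_0^2+8p_0+1}{2(1+2p_0)(2+p_0)}<0 .$$
Thus $\Lambda$ has a unique zero in $(0,p_0)$, and this zero is simple. It equals $p_c$. The subtracted term in $\Lambda$ exceeds 1, so $p_c<1/2$.

The series $\sigma=1+2yt+\cdots$ has nonnegative coefficients and is aperiodic. By (7) and Pringsheim's theorem it converges for $|t|<t_0$. The equation $t=qx\,\sigma(t)$ has its critical point at $t(p_c)<t_0$.

By the singular inversion theorem [FS, Theorem VI.6], $t(x)$ has a unique dominant singularity, of square-root type, at $x(p_c)$. Moreover $|t|\le t(p_c)$ on the closed disc of convergence. We have $h'(p_c)>0$ and
$$p_c-p\sim\sqrt{2(x(p_c)-x)/|x''(p_c)|}.$$
Singularity analysis now gives Theorem 3(a) for $\ell=0$.

### 4.2 Proof of Theorem 3(b)

A map is even and bipartite exactly when all its blocks are. Let $\hat G$ count the nonempty nonseparable ones. Inserting a map in each corner of the root block gives $h=\hat G(\hat x)$, where $\hat x=x(1+h)^4$. We compute
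$$\frac{d\log\hat x}{dp}=\frac K{p(1+p)(1+qp)}\Big(\Lambda+\frac{4(p+\eta)}{1+2p-\eta p}\Big).$$
On $[0,p_0]$,
$$\frac{1+p}{(1-\eta)(1+p-\eta)}\le\frac32\Big(1+\frac{2\eta}{1+2p}\Big),$$
so the last factor in the derivative is at least $1/2$. Hence $\hat G$ is analytic on $[0,\hat x_c)$, where $\hat x_c=\hat x(p_0)$, and $\hat x'$ has a simple zero at $p_0$. Substituting $\eta=1/(3+2p_0)$ gives $\hat x_c=\hat\lambda_c^2$.

By (6) and (9),
$$\frac{d\log\hat x}{dh}=\frac{2(1+p)}{p(1+2p)(1+qp)}-\frac1{h(1+qh)}+\frac4{1+h}.$$
This is positive at $p_0$. Its $p$-derivative there is negative, because the first term has negative derivative and $h'(p_0)=0$. So $\hat G'$ is finite at $\hat x_c$ and has a nonzero square-root term. The singular exponent of $\hat G$ is therefore $3/2$.

It remains to exclude other dominant singularities. Let $\hat H$ and $\hat\sigma$ be the nonseparable analogues of $H$ and $\sigma$. Block decomposition gives $H(t)=\hat H(\hat t)$ with $\hat t=t(1+h)^2$. Decomposition (i) also holds for nonseparable maps, so $\hat t\hat\sigma(\hat t)=t\sigma(t)$. With (8), this gives
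$$\hat t=q\hat x\,\hat\sigma(\hat t).$$

The series $\hat\sigma$ has nonnegative coefficients. They are positive in degrees 0, 3 and 4, as shown by an edge, a 4-cycle, and a 4-cycle with a doubled non-root edge. For $|\hat x|=\hat x_c$ with $\hat x\ne\hat x_c$, it follows that $|\hat t(\hat x)|<\hat t(\hat x_c)$. Hence
$$|q\hat x\,\hat\sigma'(\hat t)|<q\hat x_c\,\hat\sigma'(\hat t(\hat x_c))\le1 .$$
The last inequality holds because $d\hat t/d\hat x$ is finite and positive on $[0,\hat x_c)$. By the implicit function theorem, $\hat G$ is analytic at such points. Singularity analysis finishes the proof. ∎

## 5. All grades

We reorganize the perturbation series so that each grade is given by finitely many diagrams, even after summing over the genus.

### 5.1 An exact rearrangement

We use an intermediate field, a standard device for quartic tensor models (see [NDE]). Let $n=N^2=yD$. Consider complex symmetric $n\times n$ matrices whose rows and columns are indexed by pairs $ab$. They form a space of dimension $d=n(n+1)/2$. Define
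$$\langle A,B\rangle=\tfrac12\operatorname{Tr}\bar AB,\qquad \pi_m(J)=\frac{\operatorname{Tr}(J\bar J)^m}{2m},\qquad(\Theta J)_{ab,a'b'}=J_{ab',a'b}.$$
The involution $\Theta$ has eigenvalues $\pm1$, with multiplicities $d_\pm=N^2(N\pm1)^2/4$.

Let $\mathbb E_Q$ be the formal complex Gaussian expectation defined by $\mathbb E_Qe^{\langle A,J\rangle+\langle J,B\rangle}=e^{\langle A,QB\rangle}$. Covariances add under sums of independent fields, and
$$\mathbb E_Q[e^{a\pi_1}f]=\det(1-aQ)^{-1}\,\mathbb E_{Q(1-aQ)^{-1}}[f].\tag{10}$$

Put $P_{ab,a'b'}=\sum_\mu X_{\mu ab}X_{\mu a'b'}$. The interaction in $Z$ is $(z/D)\langle P,\Theta P\rangle$. Averaging $e^{\langle J,P\rangle+\langle P,J\rangle}$ over $X$ gives $\det(1-J\bar J)^{-D/2}$. Thus
$$Z=\mathbb E_{z\Theta/D}\exp\Big(D\sum_m\pi_m\Big).$$

In the Wick expansion of this integral, a trace $\pi_m$ is a loop of length $2m$ and a contraction is a Feynman vertex. Let $\varphi_m$ denote the number of loops of length $2m$. For arbitrary parameters $\zeta$ and $a_m$ we therefore have
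$$\log\mathbb E_{\zeta\Theta/D}\,e^{D\sum a_m\pi_m}=\sum_G\frac{D^{2-\ell/2}M^{2-2g}(M\zeta)^v}{|\operatorname{Aut}G|}\prod_ma_m^{\varphi_m}.\tag{11}$$

Now let $s$ be a free parameter, and set
$$\theta=zs,\qquad t=z^2s,\qquad \zeta=\frac z{1-\theta^2},\qquad w=\frac t{1-\theta^2}.$$
Then $z\Theta(1-\theta\Theta)^{-1}=\zeta\Theta+w$ and $1/t=1/w+s$. Applying (10) and splitting the covariance gives
$$Z=(1-\theta)^{-d_+}(1+\theta)^{-d_-}\;\mathbb E_{\zeta\Theta/D}\,e^{W(J)},\tag{12}$$
where
$$e^{W(J)}=\mathbb E^Y_{w/D}\exp\Big(D\sum_m\pi_m(J+Y)-Ds\,\pi_1(J+Y)\Big).$$

The series $W$ is a sum over connected ribbon graphs, possibly non-orientable, with legs $J$ and $\bar J$. Sort them by their Euler genus $k$ and their number $r$ of faces carrying legs. Euler's formula gives
$$W=\sum_{k,r\ge0}\frac{D^{2-k-r}}{r!}\sum_{m_1,\dots,m_r\ge1}b_{k;m_1\dots m_r}\,\pi_{m_1}\cdots\pi_{m_r},\tag{13}$$
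with symmetric coefficients $b_{k;m_1\dots m_r}\in\mathbb Q[y,s][[w]]$.

### 5.2 The coefficients of $W$

Let $\langle\cdot\rangle_t$ be the normalized expectation for covariance $t/D$ and weight $\exp(D\sum_m\pi_m(Y))$. Put $T_m=\operatorname{Tr}(Y\bar Y)^m$, with $T_0=n$. By Euler's formula, the joint cumulant of the $r$ series $\sum_mT_mu_i^m$ has the form
$$\sum_kD^{2-k-r}\omega_{k,r}(u_1,\dots,u_r).$$
Call the coefficients of the $\omega_{k,r}$ in the variables $u_i$ the *moment series*.

**Lemma 4.** Every moment series converges for $|t|<t_0$ and belongs to $\mathbb F_0=\mathbb Q(q,p,\sqrt{1-\chi u_0})$, where $p=p(t)$ is given by (4).

*Proof.* This is the usual loop-equation argument (compare [CE]). Contracting one factor $Y$ in $T_{j+1}$ gives, for any polynomial $f$ in the traces,
$$\frac Dt\langle T_{j+1}f\rangle_t=\Big\langle\Big(\sum_{a+b=j}T_aT_b+(j+1)T_j+D\sum_{i>j}T_i\Big)f+2\sum_mmT_{m+j}\frac{\partial f}{\partial T_m}\Big\rangle_t .$$
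At leading order this is (3), so $\omega_{0,1}=\omega$.

For $(k,r)\ne(0,1)$, write $U=(u_2,\dots,u_r)$. Passing to cumulants gives
$$\mathcal K(u)\,\omega_{k,r}(u,U)=tu\big[(u-1)R(u,U)-\omega_{k,r}(1,U)\big],$$
where
$$\begin{aligned}R={}&\omega_{k-2,r+1}(u,u,U)+{\sum}'\omega_{k_1,|U_1|+1}(u,U_1)\,\omega_{k_2,|U_2|+1}(u,U_2)+\partial_u\big(u\,\omega_{k-1,r}(u,U)\big)\\&+2\sum_{i\ge2}u_i\partial_{u_i}\frac{u\,\omega_{k,r-1}(u,U\setminus u_i)-u_i\,\omega_{k,r-1}(U)}{u-u_i}.\end{aligned}$$
The primed sum runs over $k_1+k_2=k$ and $U_1\sqcup U_2=U$, omitting terms with a factor $\omega_{0,1}$. Setting $u=u_0$ determines $\omega_{k,r}(1,U)$. By (5),
$$\omega_{k,r}(u,U)=\frac{tuu_0}{\sqrt{1-\chi u}}\cdot\frac{(u-1)R(u,U)-(u_0-1)R(u_0,U)}{u-u_0}.$$
The series $R$ involves only smaller values of $k+r$.

Fix $0<t_1<t_0$ and consider the polydisc $|t|<t_1$, $|u_i|<1/\chi(t_1)$. By positivity of coefficients and (5), we have $|u_0(t)|\le u_0(t_1)<1/\chi(t_1)$. We claim that each $\omega_{k,r}$ is holomorphic on this polydisc and is a rational function of the $\sqrt{1-\chi u_i}$ over $\mathbb F_0$.

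For $\omega$ this follows from (5), since the apparent poles at $tu(u-1)=0$ are removable. Both properties are preserved by the products, derivatives, divided differences and specializations above. So the claim follows by induction. Taking Taylor coefficients at $u_i=0$ proves the lemma. ∎

**Lemma 5.** For $r\ge1$, each $b_{k;m_1\dots m_r}$ is a polynomial over $\mathbb Q[y^{\pm1}]$ in $1/w$ and finitely many moment series. Moreover,
$$b_{0;1}=\frac{\sigma(t)-s}{1-w(\sigma(t)-s)}.\tag{14}$$
Put $\tau=y\zeta^2b_{0;2}$. When $s=\sigma(t)$,
$$\tau=\frac{(p+\eta)(1-2\eta)}{(1-\eta)(1+p-\eta)},\qquad 2\tau+\tfrac12y^2\zeta^2b_{0;1,1}=z^2\sigma'(t).\tag{15}$$

*Proof.* Translating $Y$ and applying (10) gives
$$\exp\big(D\pi_1(J)/w+W(J)-W(0)\big)=\Big\langle e^{(D/w)(\langle J,Y\rangle+\langle Y,J\rangle)}\Big\rangle_t.\tag{16}$$

The part of (16) of degree $2m$ is a linear combination of the products $\pi_\nu=\prod_i\pi_{\nu_i}$ over partitions $\nu$ of $m$. For a polynomial $f(Y)$, let $f(\partial)$ be obtained by replacing orthonormal coordinates $Y_a,\bar Y_a$ by $\partial/\partial\bar J_a,\partial/\partial J_a$. Applying $\pi_\nu(\partial)$ to (16) at $J=0$ yields $(D/w)^{2m}\langle\pi_\nu\rangle_t$.

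This is a finite linear system for the coefficients of that combination. Its matrix $(\pi_\nu(\partial)\pi_{\nu'})$ is polynomial in $n$. For $n\ge m$ it is the Gram matrix of linearly independent polynomials for a positive definite product, so it is invertible over $\mathbb Q(n)$. Solving the system, taking the logarithm and expanding in $1/D$ proves the first assertion.

Write $\omega(u)=\sum_m\omega^{(m)}u^m$. Equations (3) and (7) give
$$\omega^{(1)}=\frac{y^2t}{1-t\sigma},\qquad \omega^{(2)}=\big(1+t(2y-1)\big)\omega^{(1)}-ty^2 .$$
Applying $T_1(\partial)$ to (16) gives $\omega^{(1)}=y^2(w+w^2b_{0;1})$. This is (14).

Now let $s=\sigma(t)$, so that $b_{0;1}=0$. We have $T_2(\partial)\pi_1^2=4n^3+O(n^2)$ and $T_2(\partial)\pi_2=n^4+O(n^3)$. Hence (16) gives
$$\omega^{(2)}=2y^3w^2+y^4w^4b_{0;2}.$$
Compare the two expressions for $\omega^{(2)}$, using $w-t=tws$ and $h=yws$. The result is $\tau=(s-1-2h)/h$. Substituting
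$$s=\frac h{ty(1+qh)}=\frac{(1-\eta)(1+2p)^2}{(1+p)(1+p-\eta)}$$
gives the first formula in (15).

Finally, $e^W$ satisfies the heat equation $\partial_we^W=D^{-1}\nabla^2e^W$ at fixed $s$, where $\nabla^2=\pi_1(\partial)$. We have $\nabla^2\pi_2=2(n+1)\pi_1$ and $\nabla^2\pi_1^2=2(d+1)\pi_1$. The coefficient of $D\pi_1$ in the resulting equation for $W$ is
$$\partial_wb_{0;1}=b_{0;1}^2+2yb_{0;2}+\tfrac12y^2b_{0;1,1}.$$
By (14), the left side equals $\sigma'(t)t^2/w^2$ when $s=\sigma(t)$. Multiplying by $\zeta^2$ gives the second formula in (15). ∎

By (15),
$$1-2\tau=\frac{1-4\eta+5\eta^2-p(1-3\eta)}{(1-\eta)(1+p-\eta)}.$$
For $0\le p\le p_c$ we have $p<1/2$ and $\eta\le1/3$. The numerator is then at least $\frac12-\frac52\eta+5\eta^2>0$. Thus
$$\tau<\tfrac12\qquad\text{on }[0,p_c].\tag{17}$$

### 5.3 Graphs in which almost all loops have length four

We use the following facts from [FT]; see also [BCTV, §3.1.2].

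- A *dipole* is a left face, right face or loop of length two through two distinct vertices. Its type is L, R or N, respectively.
- A *ladder* is a chain of at least two dipoles that avoids the root. It is encoded by its word of types.
- Every rooted melon-free graph arises uniquely from its *scheme* by substituting ladders for ladder-vertices. The allowed words at a ladder-vertex form one of five classes: powers of L, powers of R, even powers of N, odd powers of N, or nonconstant words.
- The scheme determines $g$ and $\ell$. There are finitely many schemes for each value of $g+\ell/2$.

Let $\mathcal P=\mathbb Q[\tau,(1-\tau)^{-1},(1-2\tau)^{-1}]$, where $\tau$ is treated as an indeterminate.

**Lemma 6.** Fix $g$, $\ell$ and all $\varphi_m$ with $m\ne2$. Let $f(\tau)=\sum_G\tau^{\varphi_2}/|\operatorname{Aut}G|$, summed over graphs with these data. If some fixed $\varphi_m$ is nonzero, then $f\in\mathcal P$. Otherwise $f'\in\mathcal P$.

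*Proof.* Suppose first that $\varphi_1=0$. Then there are no N-dipoles. There are also no melons, since every melon contains an N-dipole.

Consider a ladder of $j$ dipoles of types L and R. It contains $j-1$ loops, all of length four. A loop entering either end visits two vertices and leaves by the same end. So the lengths of all loops not contained in ladders depend only on the scheme.

The ladder series $\sum_{j\ge2}\tau^{j-1}$ and $\sum_{j\ge2}(2^j-2)\tau^{j-1}$ lie in $\mathcal P$. Hence so does the series of rooted graphs with the given data. This remains true if the root must lie on a loop of length other than four. If such loops exist, their total number of edges is a fixed positive constant, so $f\in\mathcal P$. Otherwise the rooted series is $4\tau f'$, so $f'\in\mathcal P$.

Now suppose $\varphi_1>0$. On each loop of length two, choose one of its two edges and insert a marked left tadpole. This is a new vertex carrying a left face of length one. The operation preserves $g$, adds $\varphi_1$ to $\ell$, and turns these loops into loops of length four.

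It identifies the original graphs, each with $2^{\varphi_1}$ choices, with graphs that have no loop of length two and have $\varphi_1$ marked left tadpoles on distinct loops of length four. Root at one of the marked tadpoles. Tadpole vertices never belong to ladders, so the number of admissible markings depends only on the scheme. The previous argument gives $\varphi_1(2\tau)^{\varphi_1}f\in\mathcal P$. Since $f$ is a power series, $f\in\mathcal P$. ∎

### 5.4 A finite expansion at each grade

From now on $s=s(z)$ is the series in (8). Let $\mathcal R$ be the algebra over $\mathbb Q[M^{\pm1}]$ generated by:

- $z^{\pm1}$ and $s^{\pm1}$;
- the moment series and their $t$-derivatives, evaluated at $t=z^2s$;
- the inverses of $1-\theta^2$, $1-\tau$ and $1-2\tau$.

The field $\mathbb F_0$ is closed under $\partial_t$. So Lemma 4, (5) and (15) give $\mathcal R\subset\mathbb F$.

For fixed $M$, every element of $\mathcal R$ is an analytic function of $p$ on $(0,p_c]$, including at $p_c$. This follows from $t(p_c)<t_0$, $\theta^2<1$ and (17). By §4.1, these elements are also meromorphic in $\lambda$ near each point of $|\lambda|\le\lambda_c$ other than $\pm\lambda_c$.

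Define
$$\Pi=\frac{y^2\zeta^2}{2\,(1-z^2\sigma'(t))}\in\mathbb F.$$
We have $1-z^2\sigma'(t)=d\log x/d\log t=(1+2p)\Lambda$. So the only singularity of $\Pi$ on $(0,p_c]$ is a simple pole at $p_c$.

**Proposition 7.** For $i\ge1$ and $\ell\ge0$, we have $\partial_z^iF_\ell\in\mathcal R[\Pi]$. There are $A_1,A_2,A_3\in\mathcal R$, independent of $i$ and $\ell$, such that for $j=i+\ell\ge2$,
$$\partial_z^iF_\ell=\frac{(2j-5)!!}{\ell!}\,A_1^\ell A_2^iA_3^{j-2}\,\Pi^{2j-3}+(\text{lower powers of }\Pi).\tag{18}$$
Here $(-1)!!=1$.

*Proof.* Apply (12) at coupling $z+\varepsilon$, keeping $s=s(z)$ fixed. We extract the coefficient of $\varepsilon^iD^{2-\ell/2}$ in $\log Z$.

**Step 1: diagrams.** Absorb the terms $Db_{0;m}\pi_m$ of (13) with $m\ge2$ into the measure. This gives the model (11) with $a_1=0$ and $a_m=b_{0;m}$ for $m\ge2$. Expand the remaining terms in cumulants of the $\pi_m$.

By the linked-cluster formula, the result is a sum over connected bipartite diagrams, weighted by inverse automorphism counts. Each edge carries a label $m\ge1$. There are two kinds of nodes.

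- A *W-node* of degree $r$ is one of the remaining terms of (13). Its weight is $D^{2-r-k}b_{k;m_1\dots m_r}$.
- A *G-node* of degree $r$ and grade $\ell'$ is the grade-$\ell'$ part of (11), differentiated with respect to $Da_{m_1},\dots,Da_{m_r}$. Write its weight as $D^{2-r-\ell'/2}c_{\ell';m_1\dots m_r}$.

Expand each node weight in $\varepsilon$. Give its coefficient of $\varepsilon^{i'}$ the *cost* $2k+i'$ for a W-node and $\ell'+i'$ for a G-node. A diagram with cycle rank $\mu$ contributes to our coefficient only if
$$4\mu+\sum\text{costs}=j.\tag{19}$$

**Step 2: node weights lie in $\mathcal R$.** For W-nodes of positive degree, this is Lemma 5.

For G-nodes, the relation $v=\sum_m m\varphi_m$ gives the identity (also in [FT, BCTV])
$$\ell'+\varphi_1=2+2g+\sum_{m\ge3}(m-2)\varphi_m.\tag{20}$$
Since $a_1=0$, the number $\varphi_1$ equals the number of labels 1 at the node. So for given degree and grade, there are finitely many possibilities for the labels, the genus and $(\varphi_m)_{m\ne2}$. Each loop of length four has weight $y\zeta^2a_2=\tau$. Lemma 6 therefore applies.

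For the prefactor in (12) and for isolated nodes, only positive powers of $\varepsilon$ are needed. The prefactor is explicit, and Lemma 6 covers isolated G-nodes. Finally,
$$W(0)=-d\log(1+ws)+\log\mathbb E_{t/D}\,e^{D\sum\pi_m},$$
and $t\partial_t$ of the last term is $D\langle\pi_1\rangle_t/t-d$. So all these contributions lie in $\mathcal R$.

**Step 3: every leaf has positive cost.** A G-node of degree one has $\varphi_1\le1$, so $\ell'\ge1$ by (20). The only possible W-node of degree one and cost zero is $b_{0;1}$ at $\varepsilon=0$. It vanishes by (14).

**Step 4: summing chains.** Call a node *neutral* if it has degree two and cost zero. By (20), a neutral G-node has labels $(1,1)$. It counts graphs with $g=\ell=0$, two loops of length two, and all other loops of length four.

By Theorem 1, the map $\Delta$ of such a graph is a tree with doubled edges. The face degrees force its $m$ digons to be nested in a chain, each attached at one of the two vertices of the previous one. There are $2^{m-1}$ such maps rooted at one of the four corners in faces of degree two. Hence
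$$c_{0;1,1}=2\sum_{m\ge1}\frac{2^{m-1}}4\,y^2\zeta^2\tau^{m-1}=\frac{y^2\zeta^2}{2(1-2\tau)}.$$
By (15),
$$\frac{c_{0;1,1}}{1-b_{0;1,1}\,c_{0;1,1}}=\Pi .$$

Since $i\ge1$, every diagram has a non-neutral node. Suppress the neutral nodes to obtain a *reduced diagram*. Each of its edges stands for a sum over paths.

Paths without a neutral G-node contribute an element of $\mathcal R$. The other paths contribute $\Pi$ times one factor at each end. For end label $m$, this factor is $\delta_{m,1}$ at a W-node and $b_{0;m,1}$ at a G-node.

**Step 5: counting edges.** Suppose a reduced diagram has $E\ge1$ edges, $n_1$ leaves and $n_2$ nodes of degree two. All these $n_1+n_2$ nodes have positive cost, so (19) gives $n_1+n_2+4\mu\le j$. Summing degrees gives
$$E\le2n_1+n_2+3\mu-3\le2j-3 .$$
Every edge of the original diagram meets a G-node, so Step 2 bounds the labels. There are thus finitely many reduced diagrams, and $\partial_z^iF_\ell\in\mathcal R[\Pi]$.

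Equality $E=2j-3$ holds exactly for trees with $j$ leaves of cost one and $j-2$ trivalent nodes of cost zero. Absorb the end factors into the nodes, and sum over node types and labels. A leaf then has weight $A_1D^{-1/2}+A_2\varepsilon$, and a trivalent node has weight $A_3$, for some $A_1,A_2,A_3\in\mathcal R$.

There are $(2j-5)!!$ trivalent trees with $j$ labelled leaves. The terms with the top power of $\Pi$ therefore sum to
$$D^2\,\frac{(2j-5)!!}{j!}\,(A_1D^{-1/2}+A_2\varepsilon)^jA_3^{j-2}\,\Pi^{2j-3}.$$
This gives (18). ∎

### 5.5 Proofs of Theorems 2(b) and 3(a)

Proposition 7 with $i=1$ gives $G_\ell\in\mathcal R[\Pi]\subset\mathbb F$. Equation (1) has degree seven in $p$, so $[\mathbb F:\mathbb Q(M,\lambda)]\le14$. This proves Theorem 2(b).

Fix $M>0$ and $\ell\ge1$. We have $2qz\partial_zF_0=h$, $h'(p_c)\ne0$ and $x'(p_c)=0$. So $\partial_z^2F_0$ has a pole at $p_c$, and (18) forces $A_2(p_c)\ne0$.

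Compare (18) for $\partial_zF_\ell$ and for $\partial_z^{\ell+1}F_0$. With $\beta_*$ the value of $A_1/(zA_2)$ at $p_c$, we obtain
$$G_\ell=\frac{\beta_*^\ell}{\ell!}\,(\lambda\partial_\lambda)^\ell G_0+O\big((p_c-p)^{2-2\ell}\big).\tag{21}$$
Taking $\ell=1$ and using Theorem 2(a) shows that $\beta_*=\beta$. Thus $G_\ell$ has a convergent expansion in powers of $(\lambda_c-\lambda)^{1/2}$, with leading exponent $\frac12-\ell$.

The series $G_\ell$ has nonnegative coefficients and is analytic on $[0,\lambda_c)$. By Pringsheim's theorem, its radius of convergence is $\lambda_c$. Since $v\equiv\ell\pmod2$ for every graph, $G_\ell(-\lambda)=(-1)^\ell G_\ell(\lambda)$.

Any singularity on $|\lambda|=\lambda_c$ other than $\pm\lambda_c$ is a pole. The bound
$$|G_\ell(\lambda)|\le G_\ell(|\lambda|)=O\big((\lambda_c-|\lambda|)^{1/2-\ell}\big)$$
shows that its order is at most $\ell-1$. Such poles contribute $O(v^{\ell-2}\lambda_c^{-v})$ to the coefficients, which is negligible.

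Singularity analysis at $\pm\lambda_c$ [FS, Theorem VI.5], together with (21) and §4.1, gives Theorem 3(a). ∎
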